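\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\SB}{SB_\infty}
\newcommand{\emb}{\sqsubseteq}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\medskip}
\newcommand{\stat}[1]{\medskip{\bf #1}}

\begin{document}

\begin{center}
{\large\bf On the order of embeddability between the subspaces of a hereditarily indecomposable Banach space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract.} We prove that inclusion modulo finite sets does not Borel embed into the relation of isomorphic embeddability between the subspaces of a hereditarily indecomposable space constructed by W. T. Gowers in 1995. This answers a question of V. Ferenczi and C. Rosendal, who asked whether such an embedding exists for every separable Banach space without minimal subspaces. In fact, every Baire measurable increasing map between these two quasi-orders is constant, up to isomorphism, on a comeager set. We also show that embeddability is a Borel relation on the subspaces of any reflexive space with a basis which is tight by range.}

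\head{1. Introduction}

Subspaces of Banach spaces are closed and infinite-dimensional, unless stated otherwise. We write $Y\emb Z$ if $Y$ is isomorphic to a subspace of $Z$, and $Y\simeq Z$ if $Y$ and $Z$ are isomorphic. The scalars may be real or complex. For a separable space $X$, we denote by $\SB(X)$ the set of its subspaces. It carries the Effros--Borel structure, generated by the sets $\{Y: Y\cap O\neq\emptyset\}$ with $O$ open in $X$. Subsets of $\N=\{1,2,\dots\}$ are identified with points of $2^{\N}$, and $A\subseteq^* B$ means that $A\setminus B$ is finite. A quasi-order $\le$ on a Polish space {\em Borel embeds} into $\SB(X)$ if there is a Borel map $a\mapsto Y_a$ such that $a\le b$ if and only if $Y_a\emb Y_b$.

A space is {\em minimal} if it embeds into each of its subspaces. It is {\em hereditarily indecomposable} (HI) if none of its subspaces is the direct sum of two subspaces. Gowers and Maurey \cite{GM} proved that an HI space is isomorphic to no proper subspace of itself. In particular it has no minimal subspace. This paper is about how rich the relation $\emb$ has to be on the subspaces of a space without minimal subspaces.

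\head{1.1. Lower bounds, and two questions of Ferenczi and Rosendal.}

In Problem 7.9 of \cite{G2}, Gowers asked for a description of the partial orders which occur hereditarily as the set of biembeddability classes of subspaces of a Banach space, or at least for strong structural information about them. Rosendal \cite{R} showed that a space without minimal subspaces has a continuum of pairwise incomparable subspaces.

The best general result is due to Ferenczi and Rosendal. Write $A\subseteq_0B$ if $A\setminus B$ is finite and $|A\setminus B|\le|B\setminus A|$. By Theorem 7.7 of \cite{FR2}, the relation $\subseteq_0$ Borel embeds into $\SB(X)$ whenever $X$ is separable and has no minimal subspace. After choosing one set in each class modulo finite sets, this gives an embedding of $\subseteq^*$, but not a Borel one. The list of open problems at the end of \cite{FR2} contains the following two questions.

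\stat{Question A.} If $X$ is separable and has no minimal subspace, does $\subseteq^*$ Borel embed into $\SB(X)$? Is this even true of more complicated quasi-orders, such as the complete analytic one?

\stat{Question B.} Is there a separable HI space $X$ such that $\subseteq^*$ Borel embeds into $\SB(X)$?

\medskip

We answer both parts of Question A in the negative. To state the result, recall that the {\em range} ${\rm ran}\,u$ of a finitely supported vector $u$ is the smallest interval containing its support. A basis $(e_i)$ is {\em tight by range} \cite{FR2} if, for every block sequence $(u_j)$,
$$[u_j: j\in\N]\ \not\emb\ \Big[e_i: i\notin\bigcup_j{\rm ran}\,u_j\Big].$$
The HI spaces with such a basis form one of the six classes in the list of inevitable classes of \cite{FR2}. The asymptotically unconditional HI space $G$ of Gowers \cite{G1} is reflexive and its basis is tight by range, see Section 3 of \cite{FR3}.

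\stat{Theorem 1.1.} {\it Let $X$ be a reflexive HI space with a basis which is tight by range, for instance $X=G$. Let $A\mapsto Y_A$ be a Baire measurable map from $2^{\N}$ to $\SB(X)$ such that $Y_A\emb Y_B$ whenever $A\subseteq^*B$. Then the spaces $Y_A$, for $A$ in some comeager set, are all isomorphic. In particular, $\subseteq^*$ does not Borel embed into $\SB(X)$.}

\medskip

Thus $\subseteq_0$ cannot be replaced by $\subseteq^*$ in the theorem of Ferenczi and Rosendal. Theorem 1.1 also excludes all these spaces as answers to Question B. We do not settle Question B for arbitrary HI spaces.

\head{1.2. An upper bound.}

On the class of all separable Banach spaces, embeddability is a complete analytic quasi-order, by a theorem of Ferenczi, Louveau and Rosendal \cite{FLR}. The first step towards Theorem 1.1 shows that tightness by range makes it much simpler.

\stat{Theorem 1.2.} {\it Let $X$ be a reflexive space with a basis which is tight by range. Then $\emb$ is a Borel relation on $\SB(X)$. If $X$ is also HI, the same holds for $\simeq$.}

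\medskip

The use of Baire category to obtain uniform constants for a family of subspaces indexed by $2^{\N}$ comes from \cite{FR1} and \cite{R}. In the situation of Theorem 1.1, it bounds the embedding constants for generic pairs $A\subseteq B$ in some open set. For these pairs $B\setminus A$ is infinite, whereas the pairs known to give isomorphic spaces are those with $B\setminus A$ finite. To pass from one kind of pair to the other we must take weak limits of embeddings, and such a limit may well be zero.

In Section 2 we remove this difficulty. We show that every embedding between subspaces of $X$ satisfies an inequality which is preserved by weak limits (Proposition 2.3), and we deduce that $\emb$ is $F_\sigma$ for a suitable topology (Theorem 2.6). In Section 3 we pass from generic pairs to finite differences, where the embeddings are forced to be onto, and then return to generic pairs with the inverse operators. This gives the main result (Theorem 3.4). Section 4 contains some consequences and problems. Two routine lemmas are proved in an appendix.

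\head{2. Embeddability in a reflexive space which is tight by range.}

In Sections 2, 3 and 5, $X$ is a reflexive space with a basis $(e_i)$ which is tight by range. For an interval $I\subseteq\N$, let $P_I$ be the natural projection onto $[e_i:i\in I]$. We put $P_m=P_{[1,m]}$, $P_0=0$ and $Q_m=Id-P_m$. Our statements do not depend on the choice of an equivalent norm, so we assume that $\|e_i\|=1$ for all $i$ and $\|P_I\|\le1$ for all intervals $I$. By reflexivity, a bounded sequence which tends to $0$ coordinatewise is weakly null.

\stat{Definition 2.1.} Let $Y$ be a subspace of $X$ and $n\in\N$. An operator $T:Y\to X$ is {\em $n$-local} if $\|T\|\le n$ and, for every $y\in Y$ and every finite interval $I$,
\begin{equation}\label{loc}
\|y\|\le n\big(\|P_nTy\|+\|P_ITy\|+\|y-P_Iy\|\big).
\end{equation}
For $Y,Z\in\SB(X)$, we write $Y\emb_nZ$ if some $n$-local operator maps $Y$ into $Z$.

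\medskip

The point of this definition is that $Ty$ enters (\ref{loc}) only through projections of finite rank.

\stat{Lemma 2.2.} {\it If $T:Y\to X$ is $n$-local, then for all $y\in Y$ and $m\ge0$,
\begin{equation}\label{tail}
\|y\|\le n\big(\|P_nTy\|+\|Q_mTy\|+\|P_my\|\big).
\end{equation}
In particular $\|y\|\le2n\|Ty\|$, so $T$ is an isomorphic embedding.}

\stat{Proof.} Apply (\ref{loc}) to $I=[m+1,r]$ and let $r\to\infty$. The last assertion follows from the case $m=0$. \fin

The converse is the only place where tightness by range is used. It is a pointwise counterpart of a lemma in Section 3.1 of \cite{FR2}, which states that $\liminf_k\|P_{I_k}T\|>0$ when $T$ is an embedding and the intervals $I_k$ witness the tightness of its domain.

\stat{Proposition 2.3.} {\it Let $Y$ be a subspace of $X$. Every isomorphic embedding $T:Y\to X$ is $n$-local for some $n$.}

\stat{Proof.} Suppose not. Then for every integer $k\ge\|T\|$ there are a unit vector $y_k\in Y$ and a finite interval $I_k$ such that
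$$\|P_kTy_k\|+\|P_{I_k}Ty_k\|+\|y_k-P_{I_k}y_k\|<1/k.$$
The sequence $(Ty_k)$ is bounded and tends to $0$ coordinatewise, so it is weakly null. Since $T$ is an isomorphism onto its image, $(y_k)$ is weakly null as well.

Let $(\varepsilon_j)$ be a sequence of positive numbers. By a gliding hump argument, applied to both sequences at once, we find integers $k_1<k_2<\cdots$ and successive finite intervals $J_1<J_2<\cdots$ such that $1/k_j<\varepsilon_j$ and the vectors $x_j=y_{k_j}$ satisfy
$$\|x_j-P_{J_j}x_j\|<\varepsilon_j,\qquad\|Tx_j-P_{J_j}Tx_j\|<\varepsilon_j.$$
Let $L_j$ be the interval $I_{k_j}\cap J_j$, and put
$$u_j=P_{L_j}x_j,\qquad v_j=(P_{J_j}-P_{L_j})Tx_j.$$
As $P_{L_j}=P_{J_j}P_{I_{k_j}}$, we have
$$\|x_j-u_j\|\le\|x_j-P_{J_j}x_j\|+\|x_j-P_{I_{k_j}}x_j\|<2\varepsilon_j,$$
$$\|Tx_j-v_j\|\le\|Tx_j-P_{J_j}Tx_j\|+\|P_{I_{k_j}}Tx_j\|<2\varepsilon_j.$$

Take $\sum_j\varepsilon_j$ small enough, in terms of $T$. Then $(u_j)$ and $(v_j)$ are seminormalized block sequences and, by the principle of small perturbations, they are equivalent to $(x_j)$ and $(Tx_j)$ respectively. Hence $[u_j]\simeq[v_j]$. Now ${\rm ran}\,u_l\subseteq L_l$ for every $l$, while $v_j$ is supported in $J_j\setminus L_j$, which meets none of the $L_l$. This contradicts tightness by range. \fin

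We now give $\SB(X)$ the weakest topology $\tau$ for which all the functions
$$Y\mapsto{\rm dist}(x,Y)\quad(x\in X),\qquad Y\mapsto\|f|_Y\|\quad(f\in X^*)$$
are continuous. This is a form of the convergence introduced by Mosco \cite{M}. All limits of subspaces refer to $\tau$. We also fix a free ultrafilter $\mathcal U$ on $\N$. The proofs of the next two lemmas are given in Section 5.

\stat{Lemma 2.4.} {\it The topology $\tau$ is separable and metrizable, and its open sets are Effros--Borel.}

\stat{Lemma 2.5.} {\it Suppose that $Y_k\to Y$ and $Z_k\to Z$, and let $S_k:Y_k\to Z_k$ be operators of norm at most $C$. Then every $y\in Y$ is the norm limit of a sequence of vectors $y_k\in Y_k$. Moreover, there is an operator $S:Y\to Z$ of norm at most $C$ such that, for every such $y$ and $(y_k)$ and every finite interval $I$,
$$\lim_{k\to\mathcal U}\|P_IS_ky_k-P_ISy\|=0.$$}

\stat{Theorem 2.6.} {\it Each relation $\emb_n$ is closed in $\SB(X)^2$, and $\emb$ is the union of these relations. In particular, $\emb$ is $F_\sigma$ for $\tau$, and hence Borel.}

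\stat{Proof.} That $\emb$ is the union of the $\emb_n$ follows from Lemma 2.2 and Proposition 2.3. Suppose that $Y_k\to Y$ and $Z_k\to Z$, and that the operators $T_k:Y_k\to Z_k$ are $n$-local. Let $T:Y\to Z$ be given by Lemma 2.5, so that $\|T\|\le n$. Fix $y\in Y$ and a finite interval $I$, and choose $y_k\in Y_k$ with $y_k\to y$. Then
$$\|y_k\|\le n\big(\|P_nT_ky_k\|+\|P_IT_ky_k\|+\|y_k-P_Iy_k\|\big),$$
and the limit along $\mathcal U$ is (\ref{loc}). Thus $Y\emb_nZ$, and we conclude with Lemma 2.4. \fin

\head{3. A space without minimal subspaces into whose subspaces $\subseteq^*$ does not Borel embed.}

In this section we assume, in addition, that
\begin{center}
(H)\quad no subspace of $X$ is isomorphic to a proper subspace of itself.
\end{center}
Every subspace of an HI space is HI, so by \cite{GM} this holds when $X$ is HI.

\head{3.1. Preliminaries.}

The first lemma is a count of dimensions.

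\stat{Lemma 3.1.} {\it Let $Y,Z,Y_0,\dots,Y_{n+1}$ be subspaces of $X$.}

(a) {\it If $Y\emb Z$ and $Z\emb Y$, then every embedding of $Y$ into $Z$ is onto. In particular $Y\simeq Z$.}

(b) {\it Suppose that $Y_i\emb Y_{i+1}$ and $Y_i\not\simeq Y_{i+1}$ for $0\le i\le n$. Then no subspace of codimension at most $n$ in $Y_{n+1}$ embeds into $Y_0$.}

\stat{Proof.} (a) Let $T:Y\to Z$ and $S:Z\to Y$ be embeddings. By (H), $TS$ maps $Z$ onto $Z$, so $T$ is onto.

(b) Composing $n+1$ embeddings, none of which is onto, we obtain an embedding $T:Y_0\to Y_{n+1}$ whose image has codimension at least $n+1$. Suppose that $Y_{n+1}=W\oplus F$ with $\dim F\le n$, and that $S:W\to Y_0$ is an embedding. Then $TS(W)$ is closed and has codimension at least $n+1$ in $Y_{n+1}$. We may therefore extend $TS$ to $Y_{n+1}$ by mapping $F$ injectively onto a finite-dimensional subspace which meets $TS(W)$ only in $0$. The extension embeds $Y_{n+1}$ into itself and is not onto, contrary to (H). \fin

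Theorem 1.2 follows from Theorem 2.6 and Lemma 3.1(a).

The next lemma shows that locality also prevents the {\em inverse} operators from degenerating in the limit, except on finitely many dimensions.

\stat{Lemma 3.2.} {\it Suppose that $Z_k\to Z$ and that, for each $k$, there is an $n$-local operator $T_k$ from $Y$ onto $Z_k$. Then $Z\cap\ker P_n$ embeds into $Y$.}

\stat{Proof.} By Lemma 2.2, the operators $S_k=T_k^{-1}:Z_k\to Y$ have norm at most $2n$. Let $S:Z\to Y$ be the operator given by Lemma 2.5. Fix $z\in Z$ and choose $z_k\in Z_k$ with $z_k\to z$. We use $\|T_k\|\le n$, and then (\ref{tail}) for the operator $T_k$ and the vector $S_kz_k$. For every $m$, this gives
$$\|z_k\|\le n\|S_kz_k\|\le n^2\big(\|P_nz_k\|+\|Q_mz_k\|+\|P_mS_kz_k\|\big).$$
Taking the limit along $\mathcal U$ with $m$ fixed, we get
$$\|z\|\le n^2\big(\|P_nz\|+\|Q_mz\|+\|P_mSz\|\big).$$
Now let $m\to\infty$. If $P_nz=0$, we obtain $\|z\|\le n^2\|Sz\|$. \fin

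We shall use the following observation several times. A surjection $E\to E'$ between finite sets induces, coordinatewise, a continuous open map $E^{\N}\to(E')^{\N}$. We call such a map a {\em coordinate map}. Under a coordinate map, the preimage of a dense $G_\delta$ set is a dense $G_\delta$ set, and so the preimage of a comeager set is comeager.

Let
$$\Delta=\{(A,B)\in2^{\N}\times2^{\N}:A\subseteq B\}.$$
We identify $\Delta$ with $3^{\N}$, by recording whether each integer lies in $A$, in $B\setminus A$ or outside $B$. The two projections from $\Delta$ to $2^{\N}$ are then coordinate maps.

\head{3.2. The main result.}

We call a map $A\mapsto Y_A$ from $2^{\N}$ to $\SB(X)$ {\em increasing} if $Y_A\emb Y_B$ whenever $A\subseteq^*B$. By Lemma 3.1(a), a finite change of $A$ then preserves the isomorphism class of $Y_A$.

\stat{Proposition 3.3.} {\it Let $A\mapsto Y_A$ be increasing and Baire measurable. There are an integer $n$ and a dense $G_\delta$ set $\mathcal G\subseteq2^{\N}$, invariant under finite changes, such that}

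(a) {\it the map $A\mapsto Y_A$ is continuous on $\mathcal G$;}

(b) {\it if $A,B\in\mathcal G$ and $A\subseteq B$, then some subspace of codimension at most $n$ in $Y_B$ embeds into $Y_A$.}

\stat{Proof.} By Lemma 2.4, our map is Baire measurable with values in a second countable space. Its restriction to some dense $G_\delta$ set is therefore continuous (\cite{K}, Theorem 8.38). Let $\mathcal G$ be the intersection of the images of this set under the countably many homeomorphisms $A\mapsto A\triangle F$, with $F$ finite. Then $\mathcal G$ is an invariant dense $G_\delta$ set, and (a) holds.

The set $\Delta_{\mathcal G}=\Delta\cap(\mathcal G\times\mathcal G)$ is a dense $G_\delta$ subset of $\Delta$, and so it is a non-empty Polish space. By (a) and Theorem 2.6, it is the union of the relatively closed sets
$$\{(A,B)\in\Delta_{\mathcal G}:Y_A\emb_nY_B\},\qquad n\in\N.$$
By Baire's theorem, one of them has non-empty interior. Hence there are integers $n,m$ and sets $a\subseteq b\subseteq[1,m]$ such that, for all $(A,B)\in\Delta_{\mathcal G}$,
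\begin{equation}\label{baire}
A\cap[1,m]=a\ \hbox{ and }\ B\cap[1,m]=b\quad\Longrightarrow\quad Y_A\emb_nY_B.
\end{equation}
We stress that (\ref{baire}) also applies to the pairs for which $B\setminus A$ is finite.

Let $(A,B)\in\Delta_{\mathcal G}$. Finite changes preserve both $\mathcal G$ and the isomorphism classes of our spaces. So, in proving (b), we may assume that $A\cap[1,m]=a$ and $B\cap[1,m]=b$. For $k\ge m$, put
$$B_k=A\cup(B\cap[1,k]).$$
This set is a finite change of $A$, so it belongs to $\mathcal G$. It contains $A$, and $B_k\cap[1,m]=b$. By (\ref{baire}), there is an $n$-local operator $T_k:Y_A\to Y_{B_k}$. Since $B_k\subseteq^*A$, we also have $Y_{B_k}\emb Y_A$. Thus $T_k$ is onto, by Lemma 3.1(a).

Finally $B_k\to B$ in $\mathcal G$, and so $Y_{B_k}\to Y_B$ by (a). Lemma 3.2 now shows that $Y_B\cap\ker P_n$ embeds into $Y_A$. \fin

We can now prove our main theorem, which contains Theorem 1.1.

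\stat{Theorem 3.4.} {\it Let $X$ be a reflexive space which satisfies {\rm (H)} and has a basis which is tight by range. Let $A\mapsto Y_A$ be an increasing Baire measurable map from $2^{\N}$ to $\SB(X)$. Then there is a comeager set $\mathcal C\subseteq2^{\N}$ such that $Y_A\simeq Y_B$ for all $A,B\in\mathcal C$. Consequently, $\subseteq^*$ does not Borel embed into $\SB(X)$.}

\stat{Proof.} Let $n$, $\mathcal G$ and $\Delta_{\mathcal G}$ be as in Proposition 3.3 and its proof, and let
$$\mathcal H=\{(A,B)\in\Delta_{\mathcal G}:Y_A\simeq Y_B\}.$$
By Lemma 3.1(a), a pair of $\Delta_{\mathcal G}$ lies in $\mathcal H$ if and only if $Y_B\emb Y_A$. So $\mathcal H$ is Borel, by Theorem 2.6 and Proposition 3.3(a). As a subset of $3^{\N}$, it is invariant under changes of finitely many coordinates. By the topological zero-one law (\cite{K}, Theorem 8.47), it is meager or comeager in $\Delta$.

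Suppose that it is meager. The space of chains $A_0\subseteq A_1\subseteq\dots\subseteq A_{n+1}$ of subsets of $\N$ is naturally identified with $(n+3)^{\N}$. For $0\le i\le n$, the map which sends a chain to $(A_i,A_{i+1})\in\Delta$ is a coordinate map. Hence there is a chain such that
$$(A_i,A_{i+1})\in\Delta_{\mathcal G}\setminus\mathcal H\qquad(0\le i\le n).$$
By Lemma 3.1(b), no subspace of codimension at most $n$ in $Y_{A_{n+1}}$ embeds into $Y_{A_0}$. This contradicts Proposition 3.3(b).

So $\mathcal H$ is comeager. The maps $(A,B)\mapsto(A,A\cup B)$ and $(A,B)\mapsto(B,A\cup B)$ are coordinate maps from $2^{\N}\times2^{\N}$ to $\Delta$. Therefore
$$Y_A\simeq Y_{A\cup B}\simeq Y_B$$
for a comeager set of pairs $(A,B)$. By the Kuratowski--Ulam theorem (\cite{K}, Theorem 8.41), there is a set $A$ for which $\mathcal C=\{B:Y_B\simeq Y_A\}$ is comeager.

If the map were a Borel embedding of $\subseteq^*$, any two elements of $\mathcal C$ would differ by a finite set. Then $\mathcal C$ would be countable, which is impossible. \fin

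\stat{Corollary 3.5.} {\it The space $G$ is separable and has no minimal subspace, and neither $\subseteq^*$ nor the complete analytic quasi-order Borel embeds into $\SB(G)$.}

\stat{Proof.} As recalled in Section 1, $G$ is HI and satisfies the hypotheses of Theorem 3.4. It remains to note that $\subseteq^*$, being Borel, is Borel reducible to the complete analytic quasi-order. \fin

\head{4. Further consequences and problems.}

Corollary 3.5 also excludes every quasi-order to which $\subseteq^*$ is Borel reducible, such as eventual domination on $\N^{\N}$. Theorem 3.4 excludes inclusion modulo any larger ideal as well.

\stat{Corollary 4.1.} {\it Let $X$ be as in Theorem 3.4, and let $\mathcal I$ be a proper ideal on $\N$ containing the finite sets. Then the quasi-order $A\setminus B\in\mathcal I$ does not Borel embed into $\SB(X)$.}

\stat{Proof.} Such an embedding would be increasing. The comeager set $\mathcal C$ of Theorem 3.4 contains some set $A$ together with its complement. Both sets would then belong to $\mathcal I$. \fin

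By the fourth dichotomy of \cite{FR2}, every Banach space has a subspace with a basis which is either tight by range or {\em subsequentially minimal}. The latter means that every further subspace contains a copy of a subsequence of the basis. Theorems 1.1 and 1.2 therefore give the following alternative.

\stat{Corollary 4.2.} {\it Every reflexive HI space has a subspace $X$ such that either $X$ has a subsequentially minimal basis, or $\emb$ is Borel on $\SB(X)$ and $\subseteq^*$ does not Borel embed into $\SB(X)$.}

\medskip

Rosendal \cite{R} proved that equality modulo finite sets is Borel reducible to isomorphism between the subspaces of any separable HI space. For the spaces considered here, locality gives a stronger lower bound, which complements Theorem 1.2.

\stat{Proposition 4.3.} {\it Let $X$ be a reflexive space with a basis which is tight by range. Then isomorphism on $\SB(X)$ is not Borel reducible to isomorphism of countable structures.}

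\stat{Proof.} We keep the conventions of Section 2. For $s\in\R^{\N}$, put
$$u_k(s)=(\cos s_k)e_{2k-1}+(\sin s_k)e_{2k},\qquad Y(s)=[u_k(s):k\in\N].$$
Then $1/2\le\|u_k(s)\|\le2$, and the map $s\mapsto Y(s)$ is Borel. If $s-t\in\ell_1$, then $\sum_k\|u_k(s)-u_k(t)\|<\infty$, and so $Y(s)\simeq Y(t)$.

The translation action of $\ell_1$ on $\R^{\N}$ is turbulent. By Hjorth's theorem (\cite{H}, Chapter 3), any Borel assignment of countable structures to points of $\R^{\N}$ which is invariant, up to isomorphism, under this action sends a comeager set into one isomorphism class. If the proposition were false, all the spaces $Y(s)$, for $s$ in some comeager set, would thus be isomorphic. That set contains points $s,t$ such that
$$\liminf_k\big(|\sin s_k|+|\cos t_k|\big)=0,$$
because these pairs form a dense $G_\delta$ set. By Proposition 2.3, there is an $n$-local operator $T:Y(s)\to Y(t)$ for some $n$. The coefficient of $u_k(t)$ in $Tu_k(s)$ has modulus at most $4n$. So (\ref{loc}), with $y=u_k(s)$ and $I=\{2k-1\}$, gives
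$$1/2\le n\big(\|P_nTu_k(s)\|+4n|\cos t_k|+|\sin s_k|\big).$$
Since $(u_k(s))$ is weakly null, the right-hand side tends to $0$ along a subsequence, a contradiction. \fin

We end with two cases of Question B which our argument does not reach.

\stat{Problem 4.4.} Ferenczi and Schlumprecht \cite{FS} constructed a subsequentially minimal HI space. Does $\subseteq^*$ Borel embed into the set of its subspaces?

\stat{Problem 4.5.} Does Theorem 1.1 remain true without reflexivity?

\head{5. Appendix.}

It remains to prove Lemmas 2.4 and 2.5.

\stat{Proof of Lemma 2.4.} For each $Y$, the functions $x\mapsto{\rm dist}(x,Y)$ and $f\mapsto\|f|_Y\|$ are $1$-Lipschitz. So $\tau$ does not change if $x$ and $f$ are restricted to countable dense subsets of the separable spaces $X$ and $X^*$. The resulting countable family of functions separates the points of $\SB(X)$. Hence $(\SB(X),\tau)$ is homeomorphic to a subset of $\R^{\N}$.

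For $r>0$, we have ${\rm dist}(x,Y)<r$ if and only if $Y$ meets the open ball of centre $x$ and radius $r$. Likewise, $\|f|_Y\|>r$ if and only if $Y$ meets the open set $\{x:\|x\|<1,\ |f(x)|>r\}$. So all the functions of our countable family are Effros--Borel, and therefore so are the $\tau$-open sets. \fin

\stat{Proof of Lemma 2.5.} If $y\in Y$, then ${\rm dist}(y,Y_k)\to{\rm dist}(y,Y)=0$. So there are vectors $y_k\in Y_k$ with $y_k\to y$. The sequence $(S_ky_k)$ is bounded, and by reflexivity it has a weak limit along $\mathcal U$, which we call $Sy$. If $(y_k')$ is another such sequence, then $\|S_ky_k-S_ky_k'\|\le C\|y_k-y_k'\|\to0$. Thus $Sy$ depends only on $y$. It follows that $S$ is linear, and $\|S\|\le C$ by weak lower semicontinuity of the norm.

If $f\in X^*$ vanishes on $Z$, then
$$|f(S_ky_k)|\le C\,\|f|_{Z_k}\|\,\|y_k\|\longrightarrow0,$$
and so $f(Sy)=0$. By the Hahn--Banach theorem, $Sy\in Z$. Finally, for a finite interval $I$ the operator $P_I$ has finite rank, so it turns weak convergence into norm convergence. \fin

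\begin{thebibliography}{99}

\bibitem{FLR} V. Ferenczi, A. Louveau and C. Rosendal, {\em The complexity of classifying separable Banach spaces up to isomorphism}, J. London Math. Soc. 79 (2009), 323--345.

\bibitem{FR1} V. Ferenczi and C. Rosendal, {\em On the number of non-isomorphic subspaces of a Banach space}, Studia Math. 168 (2005), 203--216.

\bibitem{FR2} V. Ferenczi and C. Rosendal, {\em Banach spaces without minimal subspaces}, J. Funct. Anal. 257 (2009), 149--193. Numbering as in arXiv:0711.1350.

\bibitem{FR3} V. Ferenczi and C. Rosendal, {\em Banach spaces without minimal subspaces -- Examples}, Ann. Inst. Fourier 62 (2012), 439--475.

\bibitem{FS} V. Ferenczi and Th. Schlumprecht, {\em Subsequential minimality in Gowers and Maurey spaces}, Proc. London Math. Soc. 106 (2013), 163--202.

\bibitem{G1} W. T. Gowers, {\em A hereditarily indecomposable space with an asymptotic unconditional basis}, in: Geometric Aspects of Functional Analysis (Israel, 1992--1994), Oper. Theory Adv. Appl. 77, Birkh\"auser, 1995, 112--120.

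\bibitem{G2} W. T. Gowers, {\em An infinite Ramsey theorem and some Banach-space dichotomies}, Ann. of Math. 156 (2002), 797--833.

\bibitem{GM} W. T. Gowers and B. Maurey, {\em The unconditional basic sequence problem}, J. Amer. Math. Soc. 6 (1993), 851--874.

\bibitem{H} G. Hjorth, {\em Classification and Orbit Equivalence Relations}, Math. Surveys Monogr. 75, Amer. Math. Soc., 2000.

\bibitem{K} A. S. Kechris, {\em Classical Descriptive Set Theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem{M} U. Mosco, {\em Convergence of convex sets and of solutions of variational inequalities}, Adv. Math. 3 (1969), 510--585.

\bibitem{R} C. Rosendal, {\em Incomparable, non-isomorphic and minimal Banach spaces}, Fund. Math. 183 (2004), 253--274.

\end{thebibliography}

\end{document}
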